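\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\def\Journal#1#2#3#4{{#1} {\bf #2}, #3 (#4)}
\def\NPB{{\em Nucl. Phys.} B}
\def\PLB{{\em Phys. Lett.} B}
\def\PRL{\em Phys. Rev. Lett.}
\def\PRD{{\em Phys. Rev.} D}
\def\JCAP{\em JCAP}
\def\JHEP{\em JHEP}
\def\CQG{\em Class. Quant. Grav.}
\def\AAP{\em Astron. Astrophys.}
\newcommand{\Mpl}{M_{\rm Pl}}

\begin{document}

\title{COSMIC STRING TENSION AND K\"AHLER GEOMETRY\\ IN D-TERM INFLATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D-term inflation ends by forming stable cosmic strings, which in the
simplest models are too heavy to agree with observations. I determine how
their tension depends on an arbitrary R-symmetric K\"ahler potential. The
K\"ahler and Konishi anomalies cancel the K\"ahler dependence of the leading
one-loop logarithm. As a result, the tension is fixed by the scalar amplitude,
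the tilt and the integrated curvature of the inflaton manifold, up to an
explicit threshold term. This gives a lower bound that holds for all
perturbative couplings, and an optimal bound in terms of the curvature. The
latter is attained on a hyperbolic disc. There, couplings of order one give
$n_s=0.967$--$0.973$ and $G\mu\simeq(3$--$6)\times10^{-11}$, so that the
strings can be stable and still satisfy the pulsar timing limits.
\end{abstract}

\section{Introduction}

Hybrid inflation ends with a phase transition. In supersymmetric models, the
scale of that transition sets both the amplitude of the density perturbations
and the tension $\mu$ of the cosmic strings left behind. The connection is
tightest in D-term inflation~\cite{dterm}, where $\mu$ depends only on the
Fayet--Iliopoulos (FI) term $\xi$. Searches for strings in the Cosmic
Microwave Background (CMB) and with Pulsar Timing Arrays (PTAs) therefore test
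this model directly.

The constraints available in 2007 were reviewed by
Sakellariadou~\cite{source}, following work with Rocher~\cite{rs1,rs3}. For
minimal, shift-symmetric and next-to-minimal K\"ahler potentials, the CMB
required $\sqrt\xi\lesssim2\times10^{15}$~GeV and a superpotential coupling
$\lambda$ below a few times $10^{-5}$. The conclusions drawn were that the
model survives at small coupling, and that higher order K\"ahler terms do not
reduce the string contribution. The minimal model was later excluded at about
$4\sigma$~\cite{bgm}.

Other authors did obtain a reduction from a non-minimal K\"ahler
potential~\cite{sy,bds,kks}. Seto and Yokoyama~\cite{sy} reached
$G\mu\simeq7\times10^{-7}$, and also observed that enlarging the inflaton
metric lowers $\xi$. Kadota, Kobayashi and Sumita~\cite{kks} reached
$2\times10^{-7}$ near a hilltop; smaller values require placing the inflaton
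ever closer to the maximum. Hilltops can also be produced by extra F-terms or
by a field-dependent gauge kinetic function~\cite{bgm,lc}. Meanwhile the limits
on $G\mu$ have fallen to $4\times10^{-8}$ from the CMB~\cite{raidal} and to
about $10^{-10}$ from PTAs~\cite{ng,epta}. To my knowledge, no general lower
bound on the tension has been given, and no K\"ahler potential is known that
meets the PTA limits without a tuned cancellation in the slope.

In this paper I provide both. I first derive the one-loop potential for a
general R-symmetric K\"ahler potential, including an anomalous term that is
absent from the potentials of Refs.~\cite{source,rs3,sy,kks}. I then express
the tension in terms of the geometry and obtain two lower bounds,
Eqs.~(\ref{bound1}) and (\ref{bound2}). Next I solve the model in which the
curvature inequality becomes an equality; its tension,
Eq.~(\ref{hyptension}), {\sl decreases} with $\lambda$. Finally I compare with
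the data. The calculation is analytic, and is carried out at one loop, at first
order in slow roll and at leading order in $\xi/\Mpl^2$. I set
$\Mpl=(8\pi G)^{-1/2}=1$.

\section{D-term inflation with a general K\"ahler potential}

\subsection{The model}

Take chiral superfields $S,\Phi_+,\Phi_-$ with U(1) charges $0,+1,-1$, a
constant FI term $0<\xi\ll1$, and
\begin{equation}\label{model}
W=\lambda S\Phi_+\Phi_-~,\qquad
K=k(|S|^2)+Z_+(|S|^2)|\Phi_+|^2+Z_-(|S|^2)|\Phi_-|^2~.
\end{equation}
The functions $k$ and $Z_\pm$ are smooth and give a positive metric, and are
otherwise arbitrary. The R-symmetry that rotates $S$ is the one used in
Ref.~\cite{rs3} to protect $W$. It also makes the gauge kinetic function $f$
constant at $\Phi_\pm=0$, since ${\rm Re}\,f$ is harmonic, rotationally
invariant and regular at $S=0$. I neglect the $O(\xi)$ shifts of the charges of
$\Phi_\pm$ required by supergravity~\cite{bdkv}. I assume that there are no
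other light charged fields, and that the inflaton generates the observed
perturbations.

At $S=\Phi_+=0$ the theory is the Abelian Higgs model at critical coupling. Its
strings have $\mu=2\pi\xi$~\cite{bdkv}, that is,
\begin{equation}\label{Gmu}
G\mu=\xi/4~.
\end{equation}
Inflation takes place at $\Phi_\pm=0$, with energy density $V_0=g^2\xi^2/2$,
where $g$ is the gauge coupling. There the charged fermions have mass $m$ and
the charged scalars have squared masses $m^2\pm g^2\xi$, with~\cite{rs3,sy}
\begin{equation}\label{mass}
m^2=\frac{\lambda^2|S|^2e^{k}}{Z_+Z_-}~,\qquad z\equiv\frac{m^2}{g^2\xi}~.
\end{equation}
The valley is stable for $z>1$.

Write $S=e^{\tau+i\theta}$. The metric on the inflaton manifold is
\begin{equation}
2k_{S\bar S}|dS|^2=d\phi^2+\rho^2d\theta^2~,\qquad
\rho=|S|\sqrt{2k_{S\bar S}}~,\qquad d\phi=\rho\,d\tau~,
\end{equation}
where $\phi$ is the canonically normalised inflaton. A prime will denote
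$d/d\phi$, and a subscript $\tau$ will denote $d/d\tau$. The Gaussian curvature
is ${\cal K}=-\rho''/\rho$, and regularity at the origin gives $\rho(0)=0$ and
$\rho'(0)=1$. One integration yields the Gauss--Bonnet formula
\begin{equation}\label{GB}
\gamma\equiv\rho'=\frac{\rho_\tau}{\rho}
=1-\frac{1}{2\pi}\int_{\cal D}{\cal K}\,d{\cal A}~,
\end{equation}
where ${\cal D}$ is the disc of radius $\phi$ centred at $S=0$.

\subsection{One-loop potential}

For constant $S$, the canonically normalised charged sector is supersymmetric
QED with mass $m$ and an FI term. Let $g(\Lambda;S)$ be its running coupling at
a scale $\Lambda\gg m$. The Coleman--Weinberg formula gives the vacuum energy
\begin{align}
V&=\frac12g^2(\Lambda;S)\,\xi^2+\frac{g^4\xi^2}{32\pi^2}
\left[2\ln\frac{m^2}{\Lambda^2}+f_V(z)+{\rm const}\right]~,\label{CW}\\
f_V(z)&=(z+1)^2\ln(1+z^{-1})+(z-1)^2\ln(1-z^{-1})~.
\end{align}
If $g(\Lambda;S)$ is taken to be independent of $S$, this is the potential of
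Refs.~\cite{source,rs3,sy}. I will call it the {\sl conventional} potential.

However, a constant $f$ does not imply a constant $g(\Lambda;S)$. Both the
passage to the Einstein frame and the rescaling of $\Phi_\pm$ are anomalous.
Kaplunovsky and Louis~\cite{kl} showed that, for a U(1) with chiral fields of
charges $Q_i$ and metrics $Z_i$, the coupling above their masses is
\begin{equation}\label{KL}
\frac{1}{g^2(\Lambda;S)}={\rm Re}\,f+\frac{1}{16\pi^2}\sum_iQ_i^2
\left(k-2\ln Z_i-\ln\Lambda^2\right)~,
\end{equation}
up to a scheme-dependent constant. Define $a=g^2/(8\pi^2)$. By
Eq.~(\ref{KL}), the first term of Eq.~(\ref{CW}) contains
$-aV_0[k-\ln(Z_+Z_-)]$. By Eq.~(\ref{mass}), the logarithm in the second term
contains $+aV_0[k-\ln(Z_+Z_-)]$. The two cancel, leaving
\begin{equation}\label{V}
V=V_0\left\{1+a\left[\ln|S|^2+\tfrac12f_V(z)+{\rm const}\right]\right\}~.
\end{equation}

There is an independent check. For $z\to\infty$ the charged fields can be
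integrated out supersymmetrically. What remains is a two-derivative
supergravity for $S$ and the vector multiplet, whose potential must be
$\xi^2/(2\,{\rm Re}\,f_{\rm low})$ with $f_{\rm low}$ holomorphic. Since
$f_V\to3$, Eq.~(\ref{V}) has this form, with
$f_{\rm low}=f-\ln(\lambda S)/(4\pi^2)$. The conventional potential does not,
unless $k-\ln(Z_+Z_-)$ is harmonic. Holomorphic thresholds have been used in
this way to derive the potential of D3/D7 inflation~\cite{haack}. The
consequence here is that the term which cancels the slope in
Refs.~\cite{sy,kks} is absent.

Two derivatives of $f_V$ will be needed:
\begin{align}
\psi&\equiv\frac z2\frac{df_V}{dz}
=z\left[(z+1)\ln(1+z^{-1})+(z-1)\ln(1-z^{-1})\right]-1
=\sum_{n\ge1}\frac{z^{-2n}}{(n+1)(2n+1)}~,\label{psi}\\
\omega&\equiv-z\frac{d\psi}{dz}=-z^2\ln(1-z^{-2})-1-\psi
=\sum_{n\ge1}\frac{2n\,z^{-2n}}{(n+1)(2n+1)}~.\label{omega}
\end{align}
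Both are positive and decreasing in $z$, and $\psi\le2\ln2-1<0.39$.

\section{Lower bounds on the string tension}

\subsection{The tension in terms of the geometry}

Introduce
\begin{equation}
q=\frac{d\ln m}{d\ln|S|}~,\qquad j=1+\psi q~.
\end{equation}
Since $z_\tau=2qz$, one has $V_\tau=2aV_0j$ and
$j_\tau=\psi q_\tau-2\omega q^2$. Hence
\begin{equation}\label{derivs}
V'=\frac{2aV_0\,j}{\rho}~,\qquad
V''=-\frac{2aV_0}{\rho^2}\left(j\gamma+2\omega q^2-\psi q_\tau\right)~.
\end{equation}
The trajectory is a radial geodesic and $V$ does not depend on $\theta$, so the
phase does not source the linear curvature perturbation. The single-field
expressions $A_s=V/(24\pi^2\epsilon)$ and $1-n_s=6\epsilon-2\eta$ therefore
apply, with $\epsilon=(V'/V)^2/2$ and $\eta=V''/V$.

In the rest of this section all quantities are evaluated when the pivot scale
leaves the horizon, and $g$ is defined so that $V=V_0$ at that time. Using
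$V_0=4\pi^2a\xi^2$, the amplitude gives
\begin{equation}\label{X}
X\equiv\frac{16(G\mu)^2}{3A_s}=\frac{4aj^2}{\rho^2}~,\qquad
\epsilon=\frac{aX}{2}~.
\end{equation}
Eliminating $a/\rho^2$ from $\eta$, one finds
\begin{equation}\label{identity}
1-n_s=X\left(\frac\gamma j+T+3a\right)~,\qquad
T\equiv\frac{2\omega q^2-\psi q_\tau}{j^2}~.
\end{equation}

When the charged fields decouple, $z\to\infty$ at fixed $q$ and $q_\tau$, one
has $j\to1$ and $T\to0$. Dropping the higher order term $3a$, Eqs.~(\ref{GB})
and (\ref{identity}) become
\begin{equation}\label{GBtension}
G\mu=\frac14\sqrt{3A_s(1-n_s)}\,
\left(1-\frac1{2\pi}\int_{\cal D}{\cal K}\,d{\cal A}\right)^{-1/2}~.
\end{equation}
The prefactor, about $3\times10^{-6}$, is the familiar flat-space result (see,
for example, Ref.~\cite{kks}). In this limit $g$, $\lambda$ and $Z_\pm$ have
dropped out, and the tension is lowered if and only if the integrated curvature
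is negative.

\subsection{A bound for all couplings}

The small-$\lambda$ window of Ref.~\cite{source} has $z\simeq1$, so the
threshold term $T$ must also be controlled. Besides perturbativity, in the weak
form $a<1/3$, I make two assumptions at horizon exit.
\begin{enumerate}
\item[(i)] The waterfall field is heavier than the Hubble rate, as the
single-field treatment requires. Since $H^2=g^2\xi^2/6$, this reads
$z-1\ge\xi/6$.
\item[(ii)] $q\ge-1$. This includes every model in which $m$ decreases as the
inflaton rolls towards the origin. Some condition of this kind is needed,
because $j$ can be tuned to zero if $q<-2.6$.
\end{enumerate}
Define
\begin{equation}
L=\ln(1+6/\xi)~,\qquad\Gamma_0=\max(1,q,-q_\tau)~,\qquad
\Gamma=\max(\Gamma_0,\gamma)~.
\end{equation}
Note that $\Gamma_0$ and $\Gamma$ are built only from logarithmic derivatives
of $e^k$, $k_{S\bar S}$ and $Z_\pm$.

The $n$th coefficient in Eq.~(\ref{omega}) is smaller than $1/n$, so assumption
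(i) gives
\begin{equation}
\omega\le-\ln(1-z^{-2})\le\ln\frac{z}{z-1}\le L~.
\end{equation}
The ratio $\omega/\psi$ is the mean of $2n$ weighted by the terms of
Eq.~(\ref{psi}). Its derivative with respect to $\ln z$ is minus the variance,
so it decreases with $z$. At $z=1.01$ the closed forms give $\psi=0.3505$ and
$\omega=2.655$, so that $\omega/\psi<7.6$. There are now three cases.

If $q\ge0$ and $z\ge1.01$, then $j\ge1$ and $j^2\ge4\psi q$. Thus
$2\omega q^2/j^2\le q\omega/(2\psi)\le3.8q$, and $T\le4.2\,\Gamma_0$.

If $q\ge0$ and $z<1.01$, then $j\ge1$ and $q/j\le1/\psi<1/0.35$. Thus
$T\le16.4L+0.39\,\Gamma_0$.

If $-1\le q<0$, then $j>0.61$. Thus $1/j<1.7$ and $T\le5.4L+1.1\,\Gamma_0$.

Since $3a<1<0.6L$, in every case Eq.~(\ref{identity}) implies
\begin{equation}\label{bound1}
(G\mu)^2\ \ge\ \frac{3A_s\,(1-n_s)}{16\,(5.2\,\Gamma+17L)}~.
\end{equation}
Neither $g$ nor $\lambda$ appears. For a given red tilt, small couplings cannot
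make the strings light unless $\Gamma$ is large.

\subsection{The optimal curvature bound}

Suppose that ${\cal K}\ge-1/\ell^2$ on ${\cal D}$, that is,
$\rho''\le\rho/\ell^2$. The standard comparison argument of Riemannian geometry
then gives
\begin{equation}\label{comparison}
\gamma\le\sqrt{1+\rho^2/\ell^2}~.
\end{equation}
To prove this it is enough to consider $\gamma>0$. Take the largest interval
ending at the pivot on which $\rho'>0$. The function $\rho'^2-\rho^2/\ell^2$
has derivative $2\rho'(\rho''-\rho/\ell^2)\le0$ there. At the left end either
$\phi=0$ and the function equals one, or $\rho'=0$ and it is negative. It is
therefore at most one at the pivot, which is Eq.~(\ref{comparison}).

Substituting $\rho^2=4aj^2/X$ and using Eq.~(\ref{identity}), one obtains
\begin{equation}\label{sharp}
1-n_s\le\sqrt{\frac{X^2}{j^2}+\frac{4aX}{\ell^2}}+X(T+3a)~,
\end{equation}
with equality when ${\cal K}=-1/\ell^2$ throughout ${\cal D}$. The square root
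is at most $X/j+2\sqrt{aX}/\ell$, and the three cases above give
$1/j+T+3a\le5.2\,\Gamma_0+17L$. Since
$\sqrt{aX}=2gG\mu/(\pi\sqrt{6A_s})$, it follows that
\begin{equation}\label{bound2}
G\mu\ \ge\ \frac\pi4\sqrt{6A_s}\;\frac\ell g\,(1-n_s-R)~,\qquad
R\equiv X(5.2\,\Gamma_0+17L)~.
\end{equation}
The remainder $R$ is quadratic in the tension, up to a logarithm. The next
section shows that the coefficient in Eq.~(\ref{bound2}) cannot be increased.

The radius $\ell$ cannot be made arbitrarily small, because a sigma model of
curvature $1/\ell^2$ becomes strongly coupled at energies of about $4\pi\ell$.
Suppose that the vector mass lies below this scale,
$g\sqrt{2\xi}\le4\pi\ell$. For $R<1-n_s$, Eqs.~(\ref{Gmu}) and (\ref{bound2})
then give a floor that does not depend on the curvature:
\begin{equation}\label{floor}
G\mu\ \ge\ \frac3{16}A_s\,(1-n_s-R)^2~.
\end{equation}

These bounds have counterparts for the conventional potential. In that case
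Eqs.~(\ref{X}) and (\ref{identity}) hold with $j=(1+\psi)q$ and with
$\psi q_\tau$ replaced by $(1+\psi)q_\tau$. If $q\ge1$ and $q_\tau\ge0$, as is
true for any $k$ when $Z_\pm=1$, then $j\ge q\ge1$ and $T\le2L$. Hence
Eqs.~(\ref{bound1}), (\ref{bound2}) and (\ref{floor}) remain valid. The
anomalous term is what extends them to general $Z_\pm$.

\section{D-term inflation on a hyperbolic disc}

\subsection{Predictions}

Equality in Eq.~(\ref{sharp}) points to the K\"ahler potential
\begin{equation}\label{Khyp}
K=k+e^{-ck}\left(|\Phi_+|^2+|\Phi_-|^2\right)~,\qquad
k=-2\ell^2\ln\left(1-\frac{|S|^2}{2\ell^2}\right)~,
\end{equation}
with $W$ and $f$ unchanged. This is the geometry of
$\alpha$-attractors~\cite{klr}, with $3\alpha=2\ell^2$. It has been applied to
hybrid inflation with a tree-level slope in Ref.~\cite{hybatt}; here the slope
is radiative. For $\ell\ll1$ one has $k\ll1$ along the trajectory, so $c$ is
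simply the coefficient of a Planck-suppressed operator. I take
$\beta\equiv1+2c\ge0$ and $\beta\ell^2<1$.

In terms of $u\equiv k_\tau/2=|S|^2/(1-|S|^2/2\ell^2)$, one has exactly
\begin{gather}
\rho^2=u_\tau=2u+\frac{u^2}{\ell^2}~,\qquad\gamma=1+\frac u{\ell^2}~,\qquad
q=1+\beta u~,\qquad q_\tau=\beta\rho^2~,\label{hypgeom}\\
z=z_0\,\frac{u}{u+2\ell^2}\left(1+\frac u{2\ell^2}\right)^{2\beta\ell^2}~,
\qquad z_0\equiv\frac{2\lambda^2\ell^2}{g^2\xi}~.\label{hypz}
\end{gather}
Both $z$ and $V$ increase with $u$, so there is no hilltop. For $z_0>1$ the
critical point $z=1$ lies at $u_c\simeq2\ell^2/(z_0-1)$. With a star denoting
horizon exit, the slow-roll number of e-folds is
\begin{equation}
N\equiv\int_{\phi_c}^{\phi_*}\frac V{V'}\,d\phi
=\int_{u_c}^{u_*}\frac V{V_0}\,\frac{du}{2aj}~.
\end{equation}

Now take $\ell\ll1$ at fixed $g$, $\beta$, $z_0$ and $u_*$. The integrand is
bounded, because $j\ge1$. Moreover $|\ln(|S|^2/2\ell^2)|\le2\ell^2/u$ and
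$|\ln(z/z_0)|\le2\ell^2/u+2\beta\ell^2\ln(1+u/2\ell^2)$. One may therefore set
$V=V_0$ and $\psi=\psi_0\equiv\psi(z_0)$, and extend the integral to $u=0$,
with a relative error $O(\ell^2\ln\ell)$. The result is
\begin{equation}\label{ustar}
j_*=(1+\psi_0)e^y~,\qquad u_*=\frac{1+\psi_0}{\psi_0\beta}(e^y-1)~,\qquad
y\equiv\frac{g^2\psi_0\beta N}{4\pi^2}~.
\end{equation}
To the same accuracy $\rho_*=u_*/\ell$. Equations~(\ref{X}) and
(\ref{identity}) reduce to $\sqrt{aX}=2a\ell j_*/u_*$ and
$1-n_s=4a(1+\psi_0)/u_*$. Writing $E=y/(1-e^{-y})$, the spectral index, its
running $\alpha_s=-dn_s/dN$ and the tensor-to-scalar ratio $r=16\epsilon$ are
\begin{equation}\label{hypns}
n_s=1-\frac2N\,\frac{y}{e^y-1}~,\qquad
\alpha_s=-\frac{2E^2e^{-y}}{N^2}~,\qquad r=\frac{8\ell^2E^2}{N^2}~.
\end{equation}
The tension is
\begin{equation}\label{hyptension}
G\mu=\frac\pi2\sqrt{6A_s}\;\frac{\ell E}{gN}
=\frac{3\pi^2A_s\,z_0E^2}{\lambda^2N^2}~,
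\end{equation}
where the second form follows on eliminating $\ell$ in favour of $z_0$.

For $y\to0$ one recovers the $\alpha$-attractor values of $n_s$ and $r$. The
first form in Eq.~(\ref{hyptension}) equals $e^y$ times the right-hand side of
Eq.~(\ref{bound2}) at $R=0$, and $R\to0$ as $\ell\to0$. The case $\beta=0$
therefore proves that the coefficient in that bound is optimal. The second form
shows that, for $\lambda$, $z_0$ and $y$ of order one, the tension scales as
$A_s/N^2$. In flat geometry it scales as $(A_s/N)^{1/2}$.

The suppression does not rely on the anomalous term. With the conventional
potential $j=(1+\psi)(1+\beta u)$, and the same steps give Eqs.~(\ref{hypns})
and (\ref{hyptension}) with $\psi_0$ replaced by $1+\psi_0$ in $y$.

One can also see why a small $\lambda$ is no longer needed. The physical Yukawa
coupling at horizon exit is $\lambda_*=\sqrt2\,m'=\sqrt2\,mq/\rho$. For any
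K\"ahler potential, Eq.~(\ref{X}) gives
\begin{equation}
\lambda_*^2=\frac{4\pi^2zq^2}{3A_sj^2}\,\xi^3~.
\end{equation}
Setting $z=q=1$ and $\sqrt\xi=2\times10^{15}$~GeV reproduces the limit
$3\times10^{-5}$ of Ref.~\cite{source}. That limit is thus a constraint on
$\lambda_*$. On the hyperbolic disc $\lambda_*=O(\lambda\ell^2)$ is small even
when the coupling $\lambda$ in the vacuum is not.

\subsection{The end of inflation}

Slow roll fails before the critical point is reached, so the true number of
e-folds $N_*$ differs from $N$. The difference can be bounded. Let $n$ count
e-folds and let $\nu=-d\phi/dn$. The full background equation is
\begin{equation}
\frac{d\nu}{dn}=\left(3-\frac{\nu^2}2\right)\left(\frac{V'}V-\nu\right)~.
\end{equation}
By Eq.~(\ref{hypgeom}),
$j\gamma-\psi q_\tau=(1+\psi)(1+u/\ell^2)-\psi\beta u>0$. Thus $V''<0$, and
$V'/V$ grows along the trajectory. A solution that starts on the slow-roll
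attractor, just below $V'/V$, then stays below it, and $\nu$ increases. It
follows that
\begin{equation}\label{efolds}
0\le N_*-N=\int\left(1-\frac{\nu V}{V'}\right)dn
=\int_{\nu_*}^{\nu_c}\frac V{V'}\,\frac{d\nu}{3-\nu^2/2}
\le\frac{\ln(\nu_c/\nu_*)}{3-\nu_c^2/2}~.
\end{equation}
Here $\nu_*\simeq\ell E/N$. The total energy density decreases, so to leading
order in $\ell$
\begin{equation}\label{nuc}
\nu_c^2\le6\left(1-\frac{V_c}{V_0}\right)
=6a\int_1^{z_0}(1+\psi)\frac{dz}z\le12a\,\ln2\,\ln z_0~.
\end{equation}
Beyond the critical point, the tachyonic mass scale $g\sqrt\xi$ exceeds $H$ by
the factor $\sqrt{6/\xi}$. The waterfall is fast and the strings are not
diluted.

The remaining loop corrections can be estimated by power counting. The K\"ahler
metric of Eq.~(\ref{Khyp}) has an SU(1,1) isometry, broken only by $W$.
Corrections that break it depend on $S$ through $m$, which is nearly constant
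while the observed scales leave the horizon. The expansion parameters are
$g^2/(8\pi^2)$, $\lambda^2/(8\pi^2)$ and $M^2/(4\pi\ell)^2$. Here $M^2$ is the
largest squared mass, namely the largest of $m^2+g^2\xi$, $2g^2\xi$ and
$\lambda^2\xi$.

\section{Comparison with the data}

\subsection{CMB anisotropies}

I use $A_s=2.1\times10^{-9}$. Planck finds
$n_s=0.9649\pm0.0042$~\cite{planck}, while its combination with ACT, lensing
and baryon acoustic oscillations gives $0.9743\pm0.0034$~\cite{act}. I adopt
$n_s\le0.98$, the one-sided 95\% limit of the higher value. For Nambu--Goto
strings, Planck and ACT give $G\mu<3.66\times10^{-8}$, with some dependence on
the priors~\cite{raidal}. Since $X$ and $XL$ both increase with $\xi$, this
implies $X<3.41\times10^{-6}$ and $17XL<1.02\times10^{-3}$.

\subsubsection{General K\"ahler potentials}

Equation~(\ref{bound1}) now requires
\begin{equation}\label{GammaCMB}
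\Gamma>10^3~,
\end{equation}
whatever the values of $g$ and $\lambda$. Consider the examples of
Refs.~\cite{source,rs3}. The shift-symmetric model, along its flat direction,
has a canonical inflaton and $m=\lambda|S|$, so the formulae above apply with
$\Gamma=1$. The minimal and next-to-minimal models have $k=|S|^2+b|S|^4$ and
$Z_\pm=1+c_\pm|S|^2$, for which
\begin{equation}
\gamma=1+\frac{4b|S|^2}{1+4b|S|^2}~,\qquad
q=1+|S|^2+2b|S|^4-\sum_\pm\frac{c_\pm|S|^2}{1+c_\pm|S|^2}~.
\end{equation}
For non-negative $b$ and $c_\pm$ of {\sl any} size, one has $\gamma<2$,
$-1<q\le1+2k$ and $-q_\tau\le1$. Equation~(\ref{GammaCMB}) could then hold only
for $k>500\,\Mpl^2$, far outside the range of such an expansion. The
small-coupling window is therefore closed for all of these models.

More generally, if $\Gamma_0\le100$ then $R<2.8\times10^{-3}$, and
Eq.~(\ref{bound2}) requires $\ell<0.025\,g\,\Mpl$. The inflaton manifold must
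contain a region of negative curvature with a radius at least this small.

\subsubsection{The hyperbolic model}

Take $g=0.9$, $z_0=1.5$ and $N=45$. Then $\psi_0=0.0916$ and
$y=0.0846\,(1+2c)$, and Eqs.~(\ref{hypns}) and (\ref{hyptension}) give the
values in Table~\ref{tab}. In all cases $\alpha_s\simeq-10^{-3}$ and
$r<2\times10^{-8}$. The choice $c=3$ is within $1\sigma$ of the Planck tilt,
and $c=5$ is within $1\sigma$ of the combined value. For $c=3$ the tension is
$8.1\times10^{-11}/\lambda^2$, so the CMB limit becomes a {\sl lower} bound,
$\lambda\gtrsim0.05$.

\begin{table}[ht]
\caption{Predictions of the hyperbolic model for $g=0.9$, $z_0=1.5$ and
$N=45$.}\label{tab}
\begin{center}
\begin{tabular}{cccccc}
\hline
$c$&$\lambda$&$y$&$n_s$&$G\mu$&$\ell/\Mpl$\\
\hline
3&0.1&0.59&0.967&$8.1\times10^{-9}$&$1.4\times10^{-3}$\\
3&1.2&0.59&0.967&$5.6\times10^{-11}$&$9.7\times10^{-6}$\\
5&1.3&0.93&0.973&$6.4\times10^{-11}$&$9.6\times10^{-6}$\\
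3&1.6&0.59&0.967&$3.2\times10^{-11}$&$5.5\times10^{-6}$\\
\hline
\end{tabular}
\end{center}
\end{table}

In every row $\nu_*>1.6\times10^{-7}$, and Eq.~(\ref{nuc}) gives $\nu_c<0.2$.
Equation~(\ref{efolds}) then gives $45\le N_*<50$. This is the appropriate
range, since prompt reheating corresponds to
$N_*\simeq61+\ln V_0^{1/4}\simeq50$--$52$ and slower reheating to smaller
values~\cite{ll}. The largest mass satisfies $M<3.3\,\ell$, so all three
expansion parameters are below $0.07$.

\subsection{Pulsar timing and interferometers}

The European PTA finds $G\mu<1.7\times10^{-10}$ or $G\mu<3.6\times10^{-11}$,
depending on the loop distribution~\cite{epta}. NANOGrav finds limits near
$10^{-10}$~\cite{ng}. These numbers assume Nambu--Goto loops that decay into
gravitational waves, and they weaken if loops decay mainly into particles.

With the limit $1.7\times10^{-10}$, Eq.~(\ref{bound1}) requires
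$\Gamma>5\times10^7$. For $\Gamma_0\le100$, Eq.~(\ref{bound2}) requires
$\ell<10^{-4}g\,\Mpl$. The hyperbolic model with $c=3$ satisfies this limit for
$\lambda\gtrsim0.7$. It satisfies the stricter one for $\lambda\gtrsim1.5$, as
in the last row of Table~\ref{tab}.

The tension cannot be lowered indefinitely. For $\Gamma_0\le100$,
Eq.~(\ref{floor}) gives
\begin{equation}
G\mu>1.5\times10^{-13}~.
\end{equation}
The forecast reach of LISA is about $10^{-17}$, for Nambu--Goto loops in a
standard thermal history and before astrophysical foregrounds are
included~\cite{lisa}. Under those assumptions, LISA covers the whole range
that remains open to these models.

\section{Conclusions}

In R-symmetric D-term inflation, the string tension is related to the scalar
amplitude and tilt by Eq.~(\ref{identity}), which reduces to a Gauss--Bonnet
formula when the charged fields decouple. This revises both conclusions of
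Ref.~\cite{source} on D-term inflation. Small couplings no longer rescue the
model: under assumptions (i) and (ii), every K\"ahler potential with
$\Gamma\le10^3$ conflicts with the CMB limits. On the other hand, the K\"ahler
potential {\bf can} suppress the strings, by an amount that
Eq.~(\ref{bound2}) bounds optimally. With the original superpotential and
couplings of order one, the hyperbolic disc gives the observed tilt and a
tension more than three orders of magnitude below the examples of
Refs.~\cite{sy,kks}.

The price is a curvature radius comparable to $\sqrt\xi$. This is an input
which I have not derived from a more fundamental theory, and the same is true
of the constant FI term, whose embedding in quantum gravity is
problematic~\cite{ks}. The bounds do not cover F-term or brane inflation,
models with a curvaton or additional F-terms, or general K\"ahler potentials
without the R-symmetry.

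\begin{thebibliography}{99}

\bibitem{dterm} P.~Bin\'etruy and G.~Dvali, \Journal{\PLB}{388}{241}{1996};
E.~Halyo, \Journal{\PLB}{387}{43}{1996}.

\bibitem{source} M.~Sakellariadou, {\sl Production of topological defects at
the end of inflation}, contribution to the 6th Rencontres du Vietnam (arXiv,
January 2007).

\bibitem{rs1} J.~Rocher and M.~Sakellariadou,
\Journal{\PRL}{94}{011303}{2005}; \Journal{\JCAP}{0503}{004}{2005}.

\bibitem{rs3} J.~Rocher and M.~Sakellariadou, \Journal{\JCAP}{0611}{001}{2006}.

\bibitem{bgm} R.~Battye, B.~Garbrecht and A.~Moss, {\sl Tight constraints on
F- and D-term hybrid inflation scenarios}, \texttt{[arXiv:1001.0769]}.

\bibitem{sy} O.~Seto and J.~Yokoyama, {\sl Hiding cosmic strings in
supergravity D-term inflation}, \texttt{[hep-ph/0508172]}.

\bibitem{bds} W.~Buchm\"uller, V.~Domcke and K.~Schmitz, {\sl Superconformal
D-term inflation}, \texttt{[arXiv:1210.4105]}.

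\bibitem{kks} K.~Kadota, T.~Kobayashi and K.~Sumita, {\sl A viable D-term
hybrid inflation}, \texttt{[arXiv:1707.00813]}.

\bibitem{lc} C.-M.~Lin and K.~Cheung, {\sl Super hilltop inflation},
\texttt{[arXiv:0812.2731]}.

\bibitem{raidal} J.~Raidal, A.~Avgoustidis, E.~Copeland and A.~Moss, {\sl CMB
anisotropies from cosmic (super)strings in light of ACT DR6},
\texttt{[arXiv:2602.18272]}.

\bibitem{ng} A.~Afzal {\sl et al.} (NANOGrav),
\Journal{\em Astrophys. J. Lett.}{951}{L11}{2023}.

\bibitem{epta} J.~Antoniadis {\sl et al.} (EPTA and InPTA),
\Journal{\AAP}{685}{A94}{2024}.

\bibitem{bdkv} P.~Bin\'etruy, G.~Dvali, R.~Kallosh and A.~Van Proeyen,
\Journal{\CQG}{21}{3137}{2004}; G.~Dvali, R.~Kallosh and A.~Van Proeyen,
\Journal{\JHEP}{0401}{035}{2004}.

\bibitem{kl} V.~Kaplunovsky and J.~Louis, \Journal{\NPB}{422}{57}{1994},
\texttt{[hep-th/9402005]}, Section~3.

\bibitem{haack} M.~Haack, R.~Kallosh, A.~Krause, A.~Linde, D.~L\"ust and
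M.~Zagermann, \Journal{\NPB}{806}{103}{2009}.

\bibitem{klr} R.~Kallosh, A.~Linde and D.~Roest,
\Journal{\JHEP}{1311}{198}{2013}.

\bibitem{hybatt} R.~Kallosh and A.~Linde, \Journal{\PRD}{106}{023522}{2022}.

\bibitem{planck} N.~Aghanim {\sl et al.} (Planck),
\Journal{\AAP}{641}{A6}{2020}.

\bibitem{act} T.~Louis {\sl et al.} (ACT), \texttt{[arXiv:2503.14452]}.

\bibitem{ll} A.~R.~Liddle and S.~M.~Leach, \Journal{\PRD}{68}{103503}{2003}.

\bibitem{lisa} P.~Auclair {\sl et al.}, \Journal{\JCAP}{04}{034}{2020},
\texttt{[arXiv:1909.00819]}.

\bibitem{ks} Z.~Komargodski and N.~Seiberg, \Journal{\JHEP}{0906}{007}{2009}.

\end{thebibliography}
\end{document}
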